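\documentclass[reqno,12pt]{amsart}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\re}{\operatorname{Re}}
\title[Right-left invariance of the transverse polynomial]{The transverse polynomial under quasiconformal right-left equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nguyen proved that bi-Lipschitz right equivalence of reduced holomorphic plane germs preserves their transverse polynomials up to rescaling. We determine what happens to these polynomials when $g\circ\varphi=\psi\circ f$, where $\varphi$ is only quasiconformal and $\psi$ is an arbitrary homeomorphism. An explicit condition on polar values divides germs into rigid and flexible ones. Up to complex conjugation, Nguyen's law persists for rigid germs. For flexible germs it holds after a twist by a logarithmic spiral $t\mapsto t|t|^{i\tau}$, and every $\tau$ occurs. In both cases two constants for each tangent line govern all scales.

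As an application, we reduce quasiconformal and bi-Lipschitz right-left equivalence of reduced plane germs completely to bi-Lipschitz right equivalence.
\end{abstract}

\maketitle

\section{Introduction}

Henry and Parusi\'nski \cite{HP} found continuous moduli for bi-Lipschitz right equivalence of holomorphic germs $f:(\C^2,0)\to(\C,0)$ in the leading coefficients of $f$ on its polar arcs. P\u aunescu and Tib\u ar \cite{PT} showed that such an equivalence matches gradient canyons. Their correspondence led to the higher polar-value invariants of \cite{N25,MPT25} and to the invariance of the augmented Newton polygon \cite{MPT26}.

Our starting point is a theorem of Nguyen \cite{N26}. For a tangential polar arc $\gamma$ of canyon degree $d$, the transverse polynomial at scale $q$ is defined by
\begin{equation}\label{eq_P}
f(\gamma(y)+zy^q,y)-f(\gamma(y),y)=y^{H(q)}\bigl(P_{f,\gamma,q}(z)+o(1)\bigr).
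\end{equation}
If $f=g\circ\varphi$ with $\varphi$ bi-Lipschitz, and $\beta$ is matched with $\gamma$, the theorem says that the orders $H(q)$ agree and that
\[
P_{f,\gamma,q}(z)=A^{H(q)}P_{g,\beta,q}(B_qz)\qquad(1<q<d).
\]
Examples in \cite{N26} exclude both endpoints.

We study the weaker relation $g\circ\varphi=\psi\circ f$, where $\varphi$ is quasiconformal and $\psi$ is any homeomorphism germ of $(\C,0)$. The continuous invariants above are read from values of $f$, and $\psi$ moves these values. Nguyen and Trivedi \cite{NT} showed that bi-Lipschitz right and right-left equivalence have the same simple germs. Fernandes \cite{F} recently obtained moduli for bi-Lipschitz right-left equivalence of finite maps $(\C^2,0)\to(\C^2,0)$ from ratios of norms of critical values.

The answer depends on a dichotomy. Write $f(\gamma(y),y)=v_\gamma y^{h_\gamma}+\cdots$. We call $f$ \emph{flexible} if
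\[
\bigl(f(\gamma(y),y)/v_\gamma\bigr)^{1/h_\gamma}-\bigl(f(\gamma'(y),y)/v_{\gamma'}\bigr)^{1/h_{\gamma'}}=O\bigl(\gamma(y)-\gamma'(y)\bigr)
\]
whenever $\gamma,\gamma'$ are tangential polar arcs with the same tangent and different canyons. Both roots are chosen asymptotic to $y$. Otherwise we call $f$ \emph{rigid}. When $h_\gamma=h_{\gamma'}$, the condition says that the second-level invariant of \cite{N25,MPT25} vanishes.

Our main result is Theorem~\ref{thm_main}. After a complex conjugation we may assume that $\psi$ preserves orientation. Then $\varphi$ and $\psi$ are automatically bi-Lipschitz, and canyons and transverse orders are preserved. If $f$ is rigid, then $\psi$ has a complex derivative at $0$, and
\[
\psi'(0)\,P_{f,\gamma,q}(z)=A^{H(q)}P_{g,\beta,q}(BA^{-q}z)\qquad(1<q<d),
\]
where $A$ and $B$ depend only on the tangent line. If $f$ is flexible, then for every $\tau\in\R$ the function $f|f|^{i\tau}$ is bi-Lipschitz right equivalent to a holomorphic germ $f_\tau$. The law then holds with some $cf_\tau$ in place of $\psi'(0)f$, and the twist cannot be omitted. For $\psi=\mathrm{id}$ we recover Nguyen's theorem, with the additional information that one can take $B_q=BA^{-q}$.

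The twist turns out to be the only new phenomenon. By Theorem~\ref{thm_class}, a germ $g$ is quasiconformally right-left equivalent to $f$ if and only if $g$ or its conjugate is bi-Lipschitz right equivalent to some $cf$ (when $f$ is rigid) or some $cf_\tau$ (when $f$ is flexible).

We borrow the comparison of gradients from \cite{HP}, the matching of canyons from \cite{PT}, and the rescaling at a polar arc from \cite{N26}. That quasisymmetric maps preserving parallel fibres are bi-Lipschitz is a known principle; see \cite{LX}. The main new step shows that $\psi$ approximately conjugates certain multivalued holomorphic maps, and extracts the Cauchy--Riemann equation by averaging over their monodromy. The resulting alternative between conformal maps and spirals resembles the classical one for exact conjugacies of groups of conformal germs \cite[\S6]{IY}.

Section~\ref{s2} proves the transformation law. Section~\ref{s3} constructs the germs $f_\tau$ and proves the reduction to right equivalence. Section~\ref{s4} contains examples.

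\section{Polar arcs and transverse polynomials}\label{s2}

All germs are reduced and singular. We write $m$ for the multiplicity of $f$ and $f_m$ for its initial form, and assume $f_m(1,0)\ne0$. Puiseux series are regarded as functions of $\log y$, and \emph{monodromy} means $\log y\mapsto\log y+2\pi i$. The symbols $\lesssim$ and $\asymp$ denote inequality and equality up to constant factors.

A \emph{polar arc} is a Puiseux root $x=\gamma(y)$ of $f_x$. It is \emph{tangential} if it is tangent to a line $L\subset\{f_m=0\}$. Such a line has multiplicity $m_L\ge2$, and we call it a \emph{multiple line}. For a tangential arc put $h=\ord f(\gamma(y),y)$. By \cite[\S2]{N26}, the order in \eqref{eq_P} and the canyon degree $d>1$ are determined by
\begin{equation}\label{eq_H}
H(q)=q+\sum_{\gamma'}\min\{q,\ord(\gamma'-\gamma)\},\qquad H(d)=h+d-1,
\end{equation}
where the sum runs over all polar arcs with multiplicity. In particular,
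\begin{equation}\label{eq_gap}
H(q)<h+q-1\qquad(q<d).
\end{equation}
The polar arcs $\gamma+O(y^d)$ form the \emph{canyon} of $\gamma$. They share $h$, $d$, the function $H$ on $[1,d]$, and the transverse polynomials for $q<d$.

Fix a multiple line $L$. After a shear, $L=\{x=0\}$. In a thin cone $K=\{|x|\le\epsilon|y|\}$ we have
\begin{equation}\label{eq_fac}
f_x=u(x/y,y)\,y^{m-m_L}\prod_{\gamma\text{ tangent to }L}(x-\gamma(y)),
\end{equation}
with $u$ holomorphic and $u(0,0)\ne0$. We index the canyons tangent to $L$ by $j,l$. Let $n_j$ be the number of polar arcs in the canyon $j$, and let $\gamma_j$ be their mean, both counted with multiplicity. Monodromy permutes the $\gamma_j$. Write $h_j,d_j,H_j,P_{j,q}$ for the data of the canyon, and put
\[
a_j(y)=f(\gamma_j(y),y)=v_jy^{h_j}+\cdots,\qquad \delta_{jl}=\ord(\gamma_j-\gamma_l).
\]
For $j\ne l$ we have $\delta_{jl}<\min\{d_j,d_l\}$. Taking $q=\delta_{jl}$ in \eqref{eq_H} and \eqref{eq_gap} gives
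\begin{equation}\label{eq_half}
h_j>2\delta_{jl}.
\end{equation}
For $1<q<d_j$, formula \eqref{eq_P} also holds along $\gamma_j$. By \eqref{eq_fac}, the critical points of $P_{j,q}$ are the numbers $z_l=\lim(\gamma_l-\gamma_j)/y^q$ with $\delta_{jl}\ge q$.

Put $\xi=x-\gamma_j(y)$ and write $f=a_j(y)+E_j(\xi,y)$. Set
\[
r_j=(|x-\gamma_j(y)|^2+|y|^{2d_j})^{1/2},\qquad r=\min_j r_j.
\]
Outside the cones we put $r=|p|$; there $\|\nabla f(p)\|\asymp|p|^{m-1}$.

\begin{lemma}\label{lem_grad}
At points of $K$ where $r_j\asymp r$,
\begin{gather*}
\|\nabla f\|\asymp|y|^{m-m_L}\prod_l r_l^{n_l}\asymp N_j(r):=|y|^{m-m_L}\prod_l(r+|\gamma_l-\gamma_j|)^{n_l},\\
|y|^{h_j-1}\lesssim\frac{|y|^{d_j}}r\|\nabla f\|,\qquad |E_j|\lesssim r\|\nabla f\|,\qquad\|D^2f\|\lesssim\frac{\|\nabla f\|}r .
\end{gather*}
Moreover, $f_y=a_j'(y)+o(\|\nabla f\|)$ as $y\to0$ and $x/y\to0$.
\end{lemma}

\begin{proof}
We have $r_l\asymp r+|\gamma_l-\gamma_j|$. The function $N_j(r)/r$ is nondecreasing, and $N_j(|y|^{d_j})\asymp|y|^{h_j-1}$ by \eqref{eq_H}. From \eqref{eq_fac} we get $|f_x|\lesssim N_j(r)$ and, by integration, $|E_j|\lesssim rN_j(r)$. Cauchy's estimate in $y$ gives $|y\,\partial_yE_j|\lesssim rN_j(r)$. Also $f_y=a_j'+\partial_yE_j-\gamma_j'f_x$.

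If $|\xi|/|y|^{d_j}$ is large, then $|f_x|\asymp N_j(r)$. If it is bounded, then $|f_y|\asymp|y|^{h_j-1}\asymp N_j(r)$. This proves everything except the bound on $D^2f$, which is Cauchy's estimate on a ball of radius comparable to $r$.
\end{proof}

An \emph{edge} of the canyon $j$ is an interval $[q_1,q_2]$ between consecutive elements of $\{1,d_j\}\cup\{\delta_{jl}:l\ne j\}$. On an edge, $H_j(q)=\nu+kq$. Integrating \eqref{eq_fac} gives a constant $\kappa\ne0$ with
\begin{equation}\label{eq_edge}
E_j=\kappa y^\nu\xi^k(1+o(1))\quad\text{as } y\to0,\ \ \xi/y^{q_1}\to0,\ \ y^{q_2}/\xi\to0 .
\end{equation}
Thus $P_{j,q}=\kappa z^k$ inside the edge. The same monomial is the lowest term of $P_{j,q_1}$ if $q_1>1$, and the highest term of $P_{j,q_2}$ if $q_2<d_j$.

In this notation, $f$ is flexible if and only if, for every multiple line,
\begin{equation}\label{eq_flex}
(a_j/v_j)^{1/h_j}-(a_l/v_l)^{1/h_l}=O(y^{\delta_{jl}})\qquad(j\ne l).
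\end{equation}

\begin{lemma}\label{lem_flex}
If $q=\delta_{jl}$ for some $l\neq j$, then $P_{j,q}$ has at least two critical values. If moreover $f$ is flexible, then $H_j(q)\le h_j$.
\end{lemma}

\begin{proof}
If $0$ were the only critical value of $P=P_{j,q}$, then $P'$ would divide $P$, and $P$ would have only one critical point. So we can choose $l$ with $\delta_{jl}=q$ and $P(z_l)\ne0$. Then $\ord(a_l-a_j)=H_j(q)$. If $H_j(q)>h_j$, the left side of \eqref{eq_flex} has order $H_j(q)-h_j+1$, which is less than $q$ by \eqref{eq_gap}.
\end{proof}

The \emph{spiral} $S_\tau(t)=t|t|^{i\tau}$, $\tau\in\R$, is a multiplicative bi-Lipschitz homeomorphism of $\C$. The next proposition is proved in Section~\ref{s32}, independently of the rest of the present section.

\begin{proposition}\label{prop_twist}
Let $f$ be flexible and $\tau\in\R$. There are a reduced holomorphic germ $f_\tau$ and a bi-Lipschitz germ $\varphi_\tau$ such that $f_\tau\circ\varphi_\tau=S_\tau\circ f$.

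The transverse polynomials $P^\tau_{j,q}$ of $f_\tau$, $1<q<d_j$, are as follows. If $H_j(q)>h_j$, then $P^\tau_{j,q}$ and $P_{j,q}$ are monomials of the same degree. Otherwise, with $v=\lim a_j/y^{H_j(q)}$,
\begin{equation}\label{eq_twist}
\bigl(P^\tau_{j,q}+S_\tau(v)\bigr)\circ U=S_\tau\circ(P_{j,q}+v)
\end{equation}
for an orientation-preserving homeomorphism $U$ of $\C$ fixing $0$.
\end{proposition}

Equation \eqref{eq_twist} determines $P^\tau_{j,q}$ up to a rescaling of $z$. For every $f$, flexible or not, we take $f_0=f$ and $P^0_{j,q}=P_{j,q}$.

\subsection{Quasiconformal equivalences and matching of canyons}

An \emph{equivalence} from $f$ to $g$ is a pair of homeomorphism germs with $g\circ\varphi=\psi\circ f$. Replacing $g$ by $\bar g(p)=\overline{g(\bar p)}$ if necessary, we always assume that $\psi$ preserves orientation.

A quasiconformal germ $\varphi$ is quasisymmetric near the origin: the ratio $|\varphi(p)-\varphi(p')|/|\varphi(p)-\varphi(p'')|$ is bounded by a fixed homeomorphism of $[0,\infty)$ evaluated at $|p-p'|/|p-p''|$. Normalized families of such maps are precompact. See \cite[Chapters 10--11]{He}.

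\begin{proposition}\label{prop_qc}
If $(\varphi,\psi)$ is an equivalence and $\varphi$ is quasiconformal, then $\varphi$ and $\psi$ are bi-Lipschitz.
\end{proposition}

\begin{proof}
Near a smooth point of $\{f=0\}$ and its image, take $f$ and $g$ as first coordinates. Then $\varphi(t,z)=(\psi(t),\varphi_t(z))$. The slices over $t$ and $t'$ are parallel at distance $s=|t-t'|$, and their images are parallel at distance $\varrho=|\psi(t)-\psi(t')|$. By quasisymmetry, every ball of radius $s$ centred on the first slice has image between two concentric balls of radii $\asymp\varrho$. Covering and packing a fixed disc of that slice by $\asymp s^{-2}$ discs of radius $s$, we see that its image has area $\asymp(\varrho/s)^2$. This area is $\asymp1$, so $\psi$ is bi-Lipschitz.

Suppose that $\varphi$ is not bi-Lipschitz. Then there are $p_n\to0$ and $s_n\to0$ such that $\varrho_n(s_n)/s_n$ tends to $0$ or $\infty$, where $\varrho_n(s)=\max_{|p-p_n|\le s}|\varphi(p)-\varphi(p_n)|$. Let $m^*$ be the multiplicity of $g$. Comparing the oscillations of $f$ and $g$ on balls gives
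\[
\max_{1\le k\le m}\|D^kf(p_n)\|s^k\asymp\max_{1\le k\le m^*}\|D^kg(\varphi(p_n))\|\varrho_n(s)^k\qquad(0<s\le s_0),
\]
with $s_0$ fixed. Split $[s_n,s_0]$ into boundedly many intervals on which the two maxima are attained at fixed indices $k$ and $k^*$. Along a subsequence, $\varrho_n(s)/s$ changes by an unbounded factor on one of them, say $[s_n',s_n'']$. The displayed relation then forces $k\ne k^*$, and quasisymmetry forces $s''_n/s'_n\to\infty$.

Rescale about $p_n$ at the radius $\sqrt{s_n's_n''}$ and pass to a limit. We obtain nonzero homogeneous polynomials of degrees $k$ and $k^*$ that are equivalent under homeomorphisms of $\C^2$ and $\C$. Such an equivalence matches the lines of the zero sets and their multiplicities. Hence $k=k^*$, a contradiction.
\end{proof}

From now on $(\varphi,\psi)$ is a bi-Lipschitz equivalence and $\varphi=(\varphi_1,\varphi_2)$. For $g$ we use coordinates $(X,Y)$ and write $\beta_j,b_j,Q_{j,q}$ in place of $\gamma_j,a_j,P_{j,q}$. Other objects attached to $g$ carry a star. For $\psi=\mathrm{id}$, the following correspondence is known from \cite{PT,MPT25,MPT26}.

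\begin{proposition}\label{prop_match}
The multiple lines of $f$ and $g$ correspond bijectively, with their multiplicities. For corresponding lines, $\varphi_2/y$ has a continuous logarithm $\alpha$ on $K\setminus\{0\}$; put $\log\varphi_2=\log y+\alpha$. There is a bijection of canyons that commutes with monodromy and preserves $n_j,h_j,d_j,H_j,\delta_{jl}$. With $Y_j=\varphi_2(\gamma_j(y),y)$, it satisfies
\begin{gather}
|\varphi_1-\beta_j(\varphi_2)|+|y|^{d_j}\asymp r_j,\label{eq_tube}\\
\psi(a_j(y))=b_j(Y_j)+O(|y|^{h_j+d_j-1}),\qquad Y_j-Y_l=O(|y|^{\delta_{jl}}).\label{eq_values}
\end{gather}
\end{proposition}

\begin{proof}
The norm of the gradient is the pointwise Lipschitz constant, so $\|\nabla g\|\circ\varphi\asymp\|\nabla f\|$. In particular $m^*=m$. The ratio $\|\nabla f(p)\|/|p|^{m-1}$ tends to $0$ exactly when the direction of $p$ approaches a multiple line. Since punctured cones are connected, this matches the multiple lines. Fix a branch of $\log\varphi_2$ on the universal cover of $K\setminus\{0\}$.

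Let $p=(\gamma_j(y),y)$, and let $l$ minimize $r^*_l$ at $\varphi(p)=(X,Y)$. By Lemma~\ref{lem_grad}, $\|\nabla g\|\lesssim\|\nabla g(\varphi(p))\|$ on the segment from $\varphi(p)$ to $(\beta_l(Y),Y)$. Its preimage is therefore a path from $p$ on which $\|\nabla f\|\lesssim|y|^{h_j-1}$. On $\{r_j=C|y|^{d_j}\}$ we have $\|\nabla f\|\gtrsim C|y|^{h_j-1}$. So the path stays in such a tube for a fixed large $C$, and $\|\nabla f\|\asymp|y|^{h_j-1}$ along it. Thus $\|\nabla g\|$ is comparable at the two ends of the segment. Lemma~\ref{lem_grad} gives $h_l^*=h_j$ and $r^*_l(\varphi(p))\lesssim|Y|^{d_l^*}$.

Tubes of distinct canyons are disjoint, so $l$ does not depend on $y$; we rename it $j$. For $q>1$, the supremum of $\|\nabla f\|$ on the ball of radius $|y|^q$ about $p$ has order $H_j(q')-q'$, where $q'=\min\{q,d_j\}$. The same holds for $g$ about $\varphi(p)$. Hence $d_j$ and $H_j$ are preserved, and so are the extreme slopes $m_L$ and $n_j+1$ of $H_j$.

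Applying the argument to $\varphi^{-1}$ gives the inverse bijection, and \eqref{eq_tube} follows from the Lipschitz bounds. Evaluating \eqref{eq_tube} on $\gamma_l$ shows that $\delta_{jl}$ is preserved. The estimates \eqref{eq_values} follow from Lemma~\ref{lem_grad} and the Lipschitz bound for $\varphi_2$. As $\psi$ preserves orientation, the first of them shows that $Y_j$ and $y$ have the same winding number. Hence $\alpha$ is single-valued, and the bijection commutes with monodromy.
\end{proof}

\subsection{The homeomorphism of the target}

Since $\psi$ preserves orientation, there is a continuous function
\[
\Lambda(t,t')=\log\frac{\psi(t)-\psi(t')}{t-t'}\qquad(t\ne t').
\]
Put $w(s)=\Lambda(e^s,0)$ and $\tilde\psi(s)=s+w(s)$. The function $w$ is Lipschitz and $2\pi i$-periodic, and its real part is bounded. All limits in $s$ are taken as $\re s\to-\infty$.

By \eqref{eq_values}, we can choose branches $\tilde a_j(\sigma)=\log a_j(e^\sigma)$ and $\tilde b_j(\sigma)=\log b_j(e^\sigma)$ with
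\begin{equation}\label{eq_log}
\tilde\psi(\tilde a_j(\log y))=\tilde b_j(\log Y_j)+O(|y|^{d_j-1}).
\end{equation}
For $j\ne l$ put $\theta_{jl}=\tilde a_l\circ\tilde a_j^{-1}$ and $\theta^*_{jl}=\tilde b_l\circ\tilde b_j^{-1}$. Each is the sum of $\rho s$, where $\rho=h_l/h_j$, and a convergent power series in $e^{s/N}$ for some integer $N$. By \eqref{eq_log}, \eqref{eq_values} and \eqref{eq_half},
\begin{equation}\label{eq_conj}
\tilde\psi\circ\theta_{jl}=\theta_{jl}^*\circ\tilde\psi+O(|e^{\varepsilon s}|),\qquad\varepsilon=\frac{\delta_{jl}-1}{h_j}<\frac12\min\{1,\rho\}.
\end{equation}
Condition \eqref{eq_flex} says exactly that $\theta_{jl}$ is affine up to $O(|e^{\varepsilon s}|)$.

\begin{lemma}\label{lem_avg}
Let $\vartheta(s)=s+\ell+\zeta(s)$ and $\vartheta^*(s)=s+\ell^*+\zeta^*(s)$, where $\zeta=\sum c_\eta e^{\eta s}$ and $\zeta^*=\sum c^*_\eta e^{\eta s}$ are convergent series over $\eta\in\frac1N\Z_{>0}$. Suppose that $\tilde\psi\circ\vartheta=\vartheta^*\circ\tilde\psi+O(|e^{\varepsilon s}|)$ with $0<\varepsilon<\frac12$.
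\begin{enumerate}[label=\textup{(\alph*)}]
\item If $w\to0$, then $c_\eta=c_\eta^*$ for all $\eta<\varepsilon$.
\item If $c_\eta\ne0$ for some $\eta<\varepsilon$, then $w$ has a limit.
\end{enumerate}
\end{lemma}

\begin{proof}
The hypothesis reads
\[
w(s+\ell+\zeta(s))-w(s)+\ell-\ell^*=\zeta^*(s+w(s))-\zeta(s)+O(|e^{\varepsilon s}|).
\]
Fix $\eta<\varepsilon$ and put
\[
T_\pm(s)=\frac1N\sum_{n=0}^{N-1}e^{\mp2\pi in\eta}\,w\bigl(s+\ell+\zeta(s+2\pi in)\bigr).
\]
Average the hypothesis over the points $s+2\pi in$ with the same weights. The function $w$ is periodic, and every positive exponent other than $\eta$ that is congruent to $\pm\eta$ modulo $1$ exceeds $\frac12$. Therefore
\begin{equation}\label{eq_T}
T_+(s)=\bigl(c_\eta^*e^{\eta w(s)}-c_\eta\bigr)e^{\eta s}+O(|e^{\varepsilon s}|),\qquad T_-(s)=O(|e^{\varepsilon s}|).
\end{equation}

Let $\chi$ be a test function on $\C$. For small $\omega$, let $\chi_\omega$ be the push-forward of the density $\chi$ under $z\mapsto z+\sum_{\eta'}c_{\eta'}\omega^{N\eta'}e^{\eta'z}$. It is smooth in $(z,\omega)$. With $\omega_n=e^{(s+2\pi in)/N}$, put $\chi_\pm=\frac1N\sum_ne^{\mp2\pi in\eta}\chi_{\omega_n}$. These functions have integral zero, and a change of variables gives
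\begin{equation}\label{eq_weak}
\int_\C T_\pm(s+z)\chi(z)=\int_\C\bigl(w(s+\ell+z)-w(s)\bigr)\chi_\pm(z).
\end{equation}
The averaging kills every Taylor monomial $\omega^a\bar\omega^b$ of $\chi_\omega$ with $a+b<N\eta$. Hence $\chi_\pm=O(|e^{\eta s}|)$. Consequently, if
\begin{equation}\label{eq_slow}
w(s+z)-w(s)\to0\quad\text{locally uniformly in }z,
\end{equation}
then \eqref{eq_T} and \eqref{eq_weak} give $c_\eta^*e^{\eta w(s)}\to c_\eta$. This proves (a).

For (b), take the least $\eta$ with $c_\eta\ne0$. Expanding $\chi_\omega$ to its first nonconstant order gives
\[
\chi_-=-\overline{c_\eta e^{\eta s}}\;\bar\partial\bigl(\overline{e^{\eta z}}\,\chi\bigr)+o(|e^{\eta s}|).
\]
By \eqref{eq_T} and \eqref{eq_weak}, every locally uniform limit $W$ of the uniformly Lipschitz functions $w(s+\cdot)-w(s)$ satisfies $\bar\partial W=0$ weakly. So $W$ is entire, has bounded real part, and vanishes at $0$. Thus $W=0$, and \eqref{eq_slow} holds. Hence $c_\eta^*e^{\eta w(s)}\to c_\eta\ne0$. As $w$ is continuous on a half-plane, it converges.
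\end{proof}

We call the equivalence \emph{normalized} if, for a suitable branch of $\Lambda$, we have $\theta_{jl}-\theta^*_{jl}=O(|e^{\varepsilon s}|)$ for all pairs $j\ne l$, with $\varepsilon$ as in \eqref{eq_conj}, and if moreover $w\to0$ when $f$ is rigid.

\begin{proposition}\label{prop_norm}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item If the complex derivative $c=\psi'(0)$ exists, then $(\varphi,\psi/c)$ is a normalized equivalence from $f$ to $g/c$.
\item If $f$ is rigid, then $\psi'(0)$ exists and $g$ is rigid.
\item If $f$ is flexible, then for some $\tau\in\R$ and $c\in\C^*$ the pair $(\varphi\circ\varphi_\tau^{-1},c^{-1}\psi\circ S_\tau^{-1})$ is a normalized equivalence from $f_\tau$ to $g/c$.
\end{enumerate}
\end{proposition}

\begin{proof}
To $\theta=\theta_{jl}$ attach $\vartheta(s)=\theta^{-1}(\theta(s)+2\pi i)=s+2\pi i/\rho+\cdots$, and define $\vartheta^*$ in the same way. Since $\tilde\psi$ commutes with translation by $2\pi i$, relation \eqref{eq_conj} shows that Lemma~\ref{lem_avg} applies. If two maps $\theta$ of slope $\rho$ differ by $\mathrm{const}+Ce^{\eta s}+\cdots$, then the attached maps $\vartheta$ differ by
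\[
\rho^{-1}C(1-e^{2\pi i\eta/\rho})e^{\eta s}+\cdots .
\]
For $C\ne0$ and $0<\eta<\varepsilon$, this coefficient is nonzero because $\varepsilon<\rho/2$.

In (a) we may assume $w\to0$. The constant terms of $\theta$ and $\theta^*$ then agree by \eqref{eq_conj}. The terms with $0<\eta<\varepsilon$ agree by Lemma~\ref{lem_avg}(a) and the preceding observation.

In (b), compare a map $\theta_{jl}$ that violates \eqref{eq_flex} with its affine part. The observation shows that Lemma~\ref{lem_avg}(b) applies, so $\psi'(0)$ exists. By (a), $g$ is rigid.

In (c), the germs $g$ and $f_\tau$ are flexible, by (b) applied to the inverse equivalences. So only the constant terms need to be matched. Let $\mathcal G$ be the group of maps $T(s)=\rho s+\ell$, $\rho>0$, for which $\mu(T)=\lim(w(Ts)-\rho w(s))$ exists. We have $\mu(T_1T_2)=\mu(T_1)+\rho_1\mu(T_2)$. By \eqref{eq_conj}, the affine part of $\theta_{jl}$ lies in $\mathcal G$, and $\mu$ takes on it the value $\lim(\theta_{jl}^*-\theta_{jl})$. It suffices to make $\mu$ vanish identically.

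On translations, $\mu$ is additive and $O(|\ell|)$, so it extends to a real linear map. It is purely imaginary because $\re w$ is bounded, and it vanishes at $2\pi i$. Hence it equals $i\tau\re\ell$ for some $\tau\in\R$. The spiral $S_\tau$ lifts to $s\mapsto s+i\tau\re s$. After replacing $f$ by $f_\tau$ and $\psi$ by $\psi\circ S_\tau^{-1}$, we may therefore assume that $\mu$ vanishes on translations. Since $T_1T_2$ and $T_2T_1$ differ by a translation, we get $(1-\rho_2)\mu(T_1)=(1-\rho_1)\mu(T_2)$. Thus $\mu(T)=(1-\rho)\log c$ for some $c$. Dividing $\psi$ by $c$ makes $\mu$ zero.
\end{proof}

\subsection{Invariance of the transverse polynomial}

We need one topological fact.

\begin{lemma}\label{lem_iso}
Let $G\ne0$ be a group of translations of $\C$. An orientation-preserving homeomorphism of $\C$ that commutes with $G$ and fixes a point is isotopic to the identity through homeomorphisms that commute with $G$ and fix that point.
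\end{lemma}

\begin{proof}
We may assume that $G$ is closed. If $G$ contains a line, say $\R$, the map has the form $a+ib\mapsto a+\phi_1(b)+i\phi_2(b)$ with $\phi_2$ increasing, and linear interpolation works. Otherwise $\C/G$ is a cylinder or a torus. The induced map preserves orientation and acts trivially on $\pi_1$, so it is isotopic to the identity \cite[Chapters 1--2]{FM}. Lift the isotopy and correct it by translations.
\end{proof}

\begin{theorem}[Transformation law]\label{thm_main}
Let $g\circ\varphi=\psi\circ f$, where $\varphi$ is quasiconformal and $\psi$ is an orientation-preserving homeomorphism. Then both maps are bi-Lipschitz, and matched canyons have the same $d_j$ and $H_j$. There are $\tau\in\R$ and $c\in\C^*$, and for each multiple line there are $A,B\in\C^*$ and a value of $\log A$, such that
\begin{equation}\label{eq_law}
c\,P^\tau_{j,q}(z)=A^{H_j(q)}\,Q_{j,q}(BA^{-q}z)
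\end{equation}
for every canyon $j$ tangent to that line and every rational $1<q<d_j$. Moreover:
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\psi'(0)$ exists, one can take $\tau=0$ and $c=\psi'(0)$.
\item If $f$ is rigid, then $\psi'(0)$ always exists.
\item If $f$ is flexible, then every pair $(\tau,c)$ occurs.
\end{enumerate}
\end{theorem}

\begin{proof}
By Propositions~\ref{prop_twist}, \ref{prop_qc}, \ref{prop_match} and~\ref{prop_norm}, it remains to prove \eqref{eq_law} with $\tau=0$ and $c=1$ for a normalized equivalence.

\smallskip\noindent\emph{Step 1: the constant $A$.}
Define Puiseux series $\hat Y_j(y)$ by $\tilde b_j(\log\hat Y_j)=\tilde a_j(\log y)$. Normalization gives $\log\hat Y_j-\log\hat Y_l=O(|y|^{\delta_{jl}-1})$. So $\log A:=\lim(\log\hat Y_j-\log y)$ does not depend on $j$. Rescale $Y$ so that $\log A=0$. Then
\begin{equation}\label{eq_hat}
\hat Y_j=y+\cdots,\qquad b_j(\hat Y_j)=a_j(y),\qquad\hat Y_j-\hat Y_l=O(y^{\delta_{jl}}),
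\end{equation}
and we must show that $P_{j,q}(z)=Q_{j,q}(Bz)$. Since $\alpha(x,y)=\alpha(0,y)+O(|x/y|)$, formula \eqref{eq_log} becomes
\begin{equation}\label{eq_alpha}
\Lambda(a_j(y),0)=h_j\,\alpha(0,y)+o(1).
\end{equation}

\smallskip\noindent\emph{Step 2: a constant for each edge.}
Consider an edge of the canyon $j$ and the limit described in \eqref{eq_edge}. By \eqref{eq_values} and Lemma~\ref{lem_grad},
\[
b_j(\varphi_2)-\psi(a_j(y))=O(|y|^{h_j-1}|\xi|)=o(|y^\nu\xi^k|).
\]
By \eqref{eq_tube}, we can apply \eqref{eq_edge} to $g$ at $\varphi(x,y)$. It follows that
\begin{equation}\label{eq_Gamma}
\Gamma=\frac{\varphi_1-\beta_j(\varphi_2)}{\xi}\exp\frac{\nu\alpha-\Lambda(f,a_j(y))}k
\end{equation}
satisfies $\Gamma^k\to\kappa/\kappa^*$. The regions defining the limit are connected. Hence $\Gamma$ tends to a $k$-th root of $\kappa/\kappa^*$, which we call the constant of the edge.

On the first edge, $k=m_L$ and $\nu=m-m_L$. If $y\to0$ with $x/y$ fixed, then replacing $\gamma_j,\beta_j,a_j$ by $0$ changes $\Gamma$ by a factor $1+o(1)$. So the constant $B$ of the first edge does not depend on $j$.

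\smallskip\noindent\emph{Step 3: rescaling at a contact order.}
Let $q$ be a common endpoint of two edges. Write $H=H_j(q)$, $h=h_j$ and $Y=Y_j$. Put $t_0=0$ if $H\le h$, and $t_0=a_j(y)$ if $H>h$. Define
\begin{align*}
U_y(z)&=Y^{-q}\bigl(\varphi_1-\beta_j(\varphi_2)\bigr)(\gamma_j(y)+zy^q,y),\\
\Psi_y(t)&=Y^{-H}\bigl(\psi(t_0+ty^H)-\psi(t_0)\bigr),\\
\Lambda_y(t,t')&=\Lambda(t_0+ty^H,t_0+t'y^H)-H(\log Y-\log y).
\end{align*}
Thus $\Lambda_y$ is a logarithm of the difference quotient of $\Psi_y$. Along a sequence $y\to0$, the maps $U_y$ converge to a Lipschitz map $U$ with $U(0)=0$. The maps $\Psi_y$ converge to an orientation-preserving bi-Lipschitz homeomorphism $\Psi$ of $\C$.

Put $v=\lim(a_j-t_0)/y^H$, $R=P_{j,q}+v$ and $R^*=Q_{j,q}+v$. By \eqref{eq_gap}, changing $Y$ by $O(|y|^q)$ changes $b_l(Y)$ by $o(|y|^H)$ whenever $\delta_{jl}\ge q$. So $g\circ\varphi=\psi\circ f$ gives
\[
R^*\circ U=\Psi\circ R .
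\]
For the same reason, \eqref{eq_hat} shows that $R$ and $R^*$ have the same set $V$ of critical values, and \eqref{eq_values} gives
\begin{equation}\label{eq_jump}
a_l-a_j=(\Delta_l+o(1))y^H,\qquad\psi(a_l)-\psi(a_j)=(\Delta_l+o(1))Y^H,
\end{equation}
where $\Delta_l=P_{j,q}(z_l)$. By Lemma~\ref{lem_flex}, $V$ has a nonzero element.

\begin{claim}
There is an isotopy $\Psi^u$ from $\Psi^0=\Psi$ to $\Psi^1=\mathrm{id}$ that fixes $V$ pointwise and has the following property. If $\Lambda^u$ is the continuous family of logarithms of the difference quotients of $\Psi^u$ with $\Lambda^1=0$, then $\Lambda_y\to\Lambda^0$.
\end{claim}

For any such isotopy, $\Lambda_y-2\pi in_y\to\Lambda^0$ for some integers $n_y$. The last assertion means that $n_y=0$ eventually.

Suppose first that $H\le h$. The nonzero elements of $V$ are the $v_l$ with $\delta_{jl}\ge q$ and $h_l=H$. For these $l$ put $s_l=\lim(\tilde a_l(\sigma)-H\sigma)$, a logarithm of $v_l$. By \eqref{eq_alpha}, $\Lambda_y(v_l,0)\to0$. So the lifts $s+\Lambda_y(e^s,0)$ of $\Psi_y$ converge to a lift of $\Psi|_{\C^*}$ that fixes every $s_l$. For two such indices, normalization and \eqref{eq_conj} give $w(s+s_l-s_{l'})-w(s)\to0$. Hence the lift commutes with translation by $2\pi i$ and by all $s_l-s_{l'}$. Lemma~\ref{lem_iso} yields an isotopy of $\C^*$ fixing the $v_l$, and we extend it by fixing $0$. Then $\Lambda^0(v_l,0)=0$, so $n_y=0$.

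Suppose now that $H>h$. Then $f$ is rigid by Lemma~\ref{lem_flex}. So $w\to0$, and $\log Y-\log y\to0$ by \eqref{eq_alpha}. Given $t\in\C$ and $n\in\Z$, choose $y'$ with
\[
a_j(y')=a_j(y)+ty^H,\qquad\log y'=\log y+2\pi in/h+o(1).
\]
Applying \eqref{eq_jump} at $y'$ gives
\[
\Psi(t+\omega^n\Delta_l)=\Psi(t)+\omega^n\Delta_l,\qquad\omega=e^{2\pi iH/h}.
\]
By \eqref{eq_gap} and \eqref{eq_half} we have $1<H/h<\frac32$, so $\omega\notin\R$. The group $G$ generated by the $\omega^n\Delta_l$ therefore contains $V$ and a lattice. Lemma~\ref{lem_iso} gives an isotopy fixing $G$ pointwise. Also $\Psi-\mathrm{id}$ is bounded, and $\Lambda^0$ vanishes on pairs from $G$. Hence $\Lambda^0(0,t)\to0$ as $t\to\infty$.

The bound on $\Psi-\mathrm{id}$ is the same for all limit maps $\Psi$. So there is a constant $C$ such that, for all small $t$,
\[
|\psi(t')-\psi(t)-(t'-t)|\le\tfrac12|t'-t|\quad\text{if }\ C|t|^{H/h}\le|t'-t|\le3C|t|^{H/h}.
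\]
By subdivision, the inequality holds for every $t'$ on the segment $[0,t]$ with $|t'-t|\ge C|t|^{H/h}$. Since $\Lambda(t,0)\to0$, continuity gives $|\operatorname{Im}\Lambda(t,t')|\le\pi/6$ for these $t'$. Taking $t=t_0$ and $|t'-t|$ a large fixed multiple of $|y|^H$, we get $n_y=0$. The claim is proved.

\smallskip\noindent\emph{Step 4: all edges have the same constant.}
Lift $\Psi^u\circ R$ through the covering defined by $R^*$ over $\C\setminus V$, starting at $U$. We obtain a continuous family $U^u$ with $R^*\circ U^u=\Psi^u\circ R$, which extends to $R^{-1}(V)$ and agrees with $U$ there. The map $U^1$ is holomorphic, since $R^*\circ U^1=R$. Both polynomials have degree equal to the left slope of $H_j$ at $q$. So $U^1(z)=B'z$ and $P_{j,q}(z)=Q_{j,q}(B'z)$ for some $B'\neq0$.

Take one of the two edges at $q$, with data $\nu,k,\kappa$, and put
\[
\Gamma^u(z)=\frac{U^u(z)}z\exp\Bigl(-\frac{\Lambda^u(R(z),R(0))}k\Bigr).
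\]
Let $z\to0$ if the edge starts at $q$, and $z\to\infty$ if it ends at $q$. Then
\[
\Gamma^u(z)^k=\frac{P_{j,q}(z)}{z^k}\cdot\frac{U^u(z)^k}{Q_{j,q}(U^u(z))}\longrightarrow\frac\kappa{\kappa^*}
\]
uniformly in $u$. So $\lim\Gamma^u$ exists and does not depend on $u$. For $u=1$ it is $B'$. Since $H=\nu+kq$, the claim shows that $\Gamma^0(z)$ is the limit of \eqref{eq_Gamma} at $\xi=zy^q$. So for $u=0$ it is the constant of the edge.

Thus adjacent edges have the same constant, and all these constants equal $B$. This proves \eqref{eq_law} at the contact orders and inside the edges.
\end{proof}

In Step 4 we have $Bz_l=U(z_l)=\lim(\beta_l-\beta_j)/Y^q$. So, for a normalized equivalence with $\log A=0$,
\begin{equation}\label{eq_diff}
\beta_l(y)-\beta_j(y)=B\bigl(\gamma_l(y)-\gamma_j(y)\bigr)(1+o(1)).
\end{equation}

\section{From right-left equivalence to right equivalence}\label{s3}

\subsection{A gluing criterion}

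\begin{proposition}\label{prop_glue}
Suppose that the multiple lines of $f$ and $g$ are paired, and that for each pair there are linear coordinates as in Section~\ref{s2} with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item There is a $\C^*$-equivariant diffeomorphism $\Theta_0$ of $\C^2\setminus\{0\}$ with $g_m\circ\Theta_0=f_m$. Near each multiple line it is holomorphic and has the form $(x+O(x^2/y),\,y+O(x))$.
\item There is a bijection of canyons that commutes with monodromy, preserves $n_j,h_j,d_j$, and satisfies \eqref{eq_diff} with $B=1$.
\item There are Puiseux series $\hat Y_j$ satisfying \eqref{eq_hat}.
\end{enumerate}
Then $f$ and $g$ are bi-Lipschitz right equivalent.
\end{proposition}

\begin{proof}
Choose $1<q_0<1+1/m$ smaller than all $d_j$ and than the orders of all $\gamma_j$, $\beta_j$ and $\hat Y_j-y$. Let $\phi$ be a smooth function of $|x|/|y|^{q_0}$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. In each horn $|x|\le2|y|^{q_0}$ put
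\begin{gather*}
\Theta_l(x,y)=\bigl(x-\gamma_l(y)+\beta_l(\hat Y_l),\,\hat Y_l\bigr),\qquad\chi_l=r_l^{-2}\Big/\sum_jr_j^{-2},\\
\Theta=(1-\phi)\Theta_0+\phi\sum_l\chi_l\Theta_l .
\end{gather*}
Elsewhere put $\Theta=\Theta_0$. Monodromy permutes the summands, so $\Theta$ is single-valued.

Consider a point of a horn with $r_j=r$. By (b) and (c), $\Theta_l-\Theta_j=(o(r_l),O(r_l))$. Also $D\Theta_l=I+o(1)$ and $D^2\Theta_l=O(1/|y|)$. Write $D_x,D_y$ for real partial differentials. Since $D_yr_l=o(1)$,
\[
\|D^a\chi_l\|\lesssim r^{2-a}/r_l^2\quad(a=0,1,2),\qquad\|D_y\chi_l\|=o(r/r_l^2).
\]
Where $\phi\ne1$ we have $r\asymp|y|^{q_0}$, $\Theta_0-\Theta_j=(o(r),O(r))$, $\|D^a\phi\|\lesssim r^{-a}$ and $\|D_y\phi\|=o(1/r)$. Altogether,
\begin{equation}\label{eq_Theta}
\Theta-\Theta_j=(o(r),O(r)),\qquad D\Theta=\begin{pmatrix}1&0\\O(1)&1\end{pmatrix}+o(1),\qquad\|D^2\Theta\|\lesssim\frac1r .
\end{equation}
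Thus $\Theta$ is a local diffeomorphism off the origin, and $D\Theta$ and its inverse are bounded. As $\Theta=\Theta_0+o(|p|)$, it has degree $\pm1$. So $\Theta$ is a bi-Lipschitz germ.

Write $(X,Y)=\Theta(x,y)$ and $F=g\circ\Theta-f$. In the horn, $X-\beta_l(Y)=x-\gamma_l(y)+o(r_l)$ for all $l$, and $F=b_j(Y)-b_j(\hat Y_j)+E_j^*-E_j$. Lemma~\ref{lem_grad} gives $\|\nabla g\|\circ\Theta\asymp\|\nabla f\|$ and
\begin{equation}\label{eq_F}
\|D^aF\|\lesssim r^{1-a}\|\nabla f\|\qquad(a=0,1,2).
\end{equation}
Outside the horns, $D^aF=O(|p|^{m+1-a})$ and $|p|^{m+1}=o(r\|\nabla f\|)$ by the choice of $q_0$. So \eqref{eq_F} holds there with an extra factor $o(1)$.

We claim that the least singular value of $D(f+uF)$ is $\gtrsim\|\nabla f\|$ for $0\le u\le1$. This is clear outside the horns. In a horn, fix a large $C$. If $|\xi|\ge C|y|^{d_j}$, then $|f_x|\asymp\|\nabla f\|$. By \eqref{eq_fac}, (a) and Lemma~\ref{lem_grad}, both $g_X\circ\Theta-f_x$ and $g_Y\circ\Theta$ are $(O(1/C)+o(1))f_x$. So \eqref{eq_Theta} gives $\|D_xF\|\le\frac12|f_x|$. If $|\xi|\le C|y|^{d_j}$, then $f_y$ and $g_Y\circ\Theta$ both equal $a_j'(y)(1+o(1))$, and $|a_j'|\asymp\|\nabla f\|$. So $\|D_yF\|=o(|f_y|)$. The claim follows.

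We finish by the usual path method. With $M_u=D(f+uF)$, consider the vector field $-M_u^T(M_uM_u^T)^{-1}F$. By \eqref{eq_F} it is $O(r)$ and has bounded derivative, so it extends to a Lipschitz field vanishing at $0$. The function $f+uF$ is constant along its trajectories. Its time-one map $\Phi$ is bi-Lipschitz and satisfies $g\circ\Theta\circ\Phi=f$.
\end{proof}

\subsection{Twisting a flexible germ}\label{s32}

We use a classical fact. Fix the leading coefficient of a polynomial $P$ and the multiplicities $n_j$ of its distinct critical points $z_j$. Then
\begin{equation}\label{eq_LL}
(z_j-z_1)_j\longmapsto\bigl(P(z_j)-P(z_1)\bigr)_j\quad\text{has invertible differential.}
\end{equation}
Indeed, let $\dot P$ be a variation in the kernel. After subtracting a constant, it vanishes at every $z_j$. Its derivative vanishes there to order at least $n_j-1$, so $P'$ divides $\dot P$. As $\deg\dot P\le\deg P'$, the variation is a translation.

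\begin{proof}[Proof of Proposition~\ref{prop_twist}]
We may assume $f_m(1,0)=1$.

\smallskip\noindent\emph{Step 1: making the polar values monomials.}
Here $j$ runs over the canyons of all multiple lines, in the original coordinates, and also over the distinct critical points $z$ of $f_m(\cdot,1)$ with $f_m(z,1)\ne0$. For the latter put $\gamma_j=zy$, $h_j=m$ and $v_j=f_m(z,1)$, and let $n_j$ be the multiplicity of $z$. We seek Puiseux series $\hat\gamma_j$ with
\begin{gather}
\hat\gamma_j-\hat\gamma_l=(\gamma_j-\gamma_l)(1+o(1)),\qquad\sum n_j\hat\gamma_j=\sum n_j\gamma_j,\label{eq_A}\\
\int_{\hat\gamma_l}^{\hat\gamma_j}m\prod_k(x-\hat\gamma_k)^{n_k}\,dx=v_jy^{h_j}-v_ly^{h_l}.\label{eq_B}
\end{gather}
Order the indices. For each $j$ except the first, choose $j^-<j$ with $q_j=\delta_{jj^-}$ maximal, and write $\hat\gamma_j-\hat\gamma_{j^-}=u_jy^{q_j}$. By induction, every $\hat\gamma_j-\hat\gamma_l$ is a sum of terms $\pm u_ky^{q_k}$ with $q_k\ge\delta_{jl}$.

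It suffices to solve \eqref{eq_B} for $l=j^-$. Divide this equation by $y^{H_j(q_j)}$, where $H_j(1)=m$. By \eqref{eq_H} and Lemma~\ref{lem_flex}, both sides become holomorphic in the $u_k$ and $y^{1/N}$. At $y=0$, the leading coefficients of the $\gamma_j-\gamma_{j^-}$ form a solution. Group $j$ with $k$ if $q_j=q_k\le\delta_{jk}$. At $y=0$ the equations of a group involve only its own unknowns and those with smaller $q_k$. So the Jacobian is block triangular, and its diagonal blocks are invertible by \eqref{eq_LL}. The implicit function theorem gives a unique solution of \eqref{eq_A}--\eqref{eq_B}.

By uniqueness, monodromy permutes the $\hat\gamma_j$ as it permutes the $\gamma_j$. Hence
\[
\hat f_x=m\prod_j(x-\hat\gamma_j)^{n_j},\qquad\hat f(\hat\gamma_j(y),y)=v_jy^{h_j}
\]
define a reduced holomorphic germ $\hat f$, which is a monic polynomial in $x$. It has the same initial form, canyon data and transverse polynomials as $f$. By \eqref{eq_flex}, Proposition~\ref{prop_glue} applies with $\Theta_0=\mathrm{id}$ and $\hat Y_j=(a_j/v_j)^{1/h_j}$. So we may assume $f=\hat f$.

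\smallskip\noindent\emph{Step 2: twisting each polynomial $f(\cdot,y)$.}
Write $S=S_\tau$ and $Y=S(y)$. By Sto\"\i low factorization \cite[\S5.5]{AIM},
\[
S\circ f(\cdot,y)=F_y\circ U_y,
\]
where $F_y$ is a polynomial of degree $m$ and $U_y$ is a uniformly quasiconformal homeomorphism of $\C$. The pair is unique if we require that $F_y$ be monic with roots of sum zero, and that $U_y(x)/S(x)\to1$ at infinity.

The maps $U_y$ are uniformly bi-Lipschitz. To see this, take a noncritical $x$. Let $\varrho_1\le\dots\le\varrho_{m-1}$ be its distances to the other roots of $f(\cdot,y)-f(x,y)$, and let $\varrho_k^*$ be the distances between the images under $U_y$. Compare the oscillations on the disc of radius $\varrho_k$ about $x$ and on its image. Since $U_y$ is quasisymmetric and $S$ is bi-Lipschitz,
\[
\varrho_k^{k+1}\prod_{l>k}\varrho_l\asymp(\varrho^*_k)^{k+1}\prod_{l>k}\varrho^*_l .
\]
Descending induction gives $\varrho_k\asymp\varrho_k^*$. Hence $|F_y'(U_y(x))|\asymp|f_x(x,y)|$, which bounds $DU_y$ and its inverse.

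It follows that the roots of $F_y$ are $O(|y|)$. By compactness and uniqueness, $(F_y,U_y)$ is continuous in $y$. The critical points $\beta_j=U_y(\gamma_j(y))$ of $F_y$ have multiplicities $n_j$ and critical values $S(v_j)Y^{h_j}$. By \eqref{eq_LL}, the coefficients of $F_y$ are holomorphic in $Y\ne0$, and they extend across $0$. Put
\[
f_\tau(X,Y)=F_y(X),\qquad\varphi_\tau(x,y)=(U_y(x),S(y)).
\]
Then $f_\tau$ is reduced of multiplicity $m$, and $f_\tau\circ\varphi_\tau=S\circ f$.

\smallskip\noindent\emph{Step 3: the Lipschitz bound in $y$.}
The map $\varphi_\tau$ is triangular, and it is smooth off the curve $yff_x=0$. To prove that it is bi-Lipschitz, it remains to bound $D_yU_y$ off that curve. For $|x|\ge C|y|$ with $C$ large, this follows by differentiating $f_\tau\circ\varphi_\tau=S\circ f$, since $|F_y'(U_y(x))|\asymp|x|^{m-1}$.

For $|x|\le C|y|$, let $\gamma_j(y)$ be the critical point nearest to $x$, and put $\xi^*=U_y(x)-\beta_j$. As in Lemma~\ref{lem_grad}, both $|E_j|+|y\,\partial_yE_j|$ and $|E^*_j|+|Y\partial_YE^*_j|$ are $O(|\xi f_x|)$. Since $S$ is multiplicative,
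\[
E_j^*(\xi^*,Y)=S(a_j)\bigl(S(1+E_j/a_j)-1\bigr).
\]
At fixed $\xi$, the $y$-derivative of the right side is $O(|E_j/y|+|\partial_yE_j|)$. Hence $\|D_y\xi^*\|\lesssim|\xi/y|\lesssim1$. As $\gamma_j'$ and $\beta_j'$ are bounded, so is $D_yU_y$.

Finally, if $H=H_j(q)\le h_j$, divide $f_\tau\circ\varphi_\tau=S\circ f$ by $Y^H=S(y^H)$ at $x=\gamma_j(y)+zy^q$. A limit $U$ of the maps $z\mapsto\xi^*/Y^q$ then satisfies \eqref{eq_twist}. If $H>h_j$, then $q$ lies inside the last edge by Lemma~\ref{lem_flex}, and both polynomials are monomials of degree $n_j+1$.
\end{proof}

\subsection{The reduction theorem}

\begin{theorem}\label{thm_class}
For reduced singular germs $f,g:(\C^2,0)\to(\C,0)$, the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $g\circ\varphi=\psi\circ f$ for a quasiconformal germ $\varphi$ and a homeomorphism germ $\psi$, of any orientation.
\item $f$ and $g$ are bi-Lipschitz right-left equivalent.
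\item $g$ or $\bar g$ is bi-Lipschitz right equivalent to $cf_\tau$ for some $c\in\C^*$ and $\tau\in\R$, where $\tau=0$ if $f$ is rigid.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition~\ref{prop_qc} gives (i)$\Leftrightarrow$(ii), and Proposition~\ref{prop_twist} gives (iii)$\Rightarrow$(ii). By Proposition~\ref{prop_norm}, it remains to show that two germs related by a normalized equivalence are bi-Lipschitz right equivalent. Near each multiple line, rescale $(X,Y)$ so that $\log A=0$ and $B=1$. Conditions (b) and (c) of Proposition~\ref{prop_glue} hold by \eqref{eq_diff} and \eqref{eq_hat}. We construct $\Theta_0$.

Put $M=\{f_m\ne0\}$ and $\Sigma=M/\C^*$, a punctured sphere. Along a sequence $s\to0^+$, the maps $\varphi(sp)/s$ converge to a bi-Lipschitz homeomorphism $\Phi$ of $\C^2$. After subtracting integer multiples of $2\pi i\,m!$, we may also assume that $\Lambda(s^mt,0)\to\Lambda_\infty(t)$ and that $\alpha(sp)\to\alpha_\infty(p)$ in each cone. Then $g_m\circ\Phi=f_m\,e^{\Lambda_\infty(f_m)}$ on $M$. So $\Phi$ matches the lines of the two tangent cones, with their multiplicities and their oriented meridians. The map
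\[
\hat\Phi=e^{-\Lambda_\infty(f_m)/m}\,\Phi:M\to M^*
\]
is homotopic to $\Phi$, and $g_m\circ\hat\Phi=f_m$. Near a multiple line $L$, put $k=m_L$, $\nu=m-k$ and $\lambda=(\alpha_\infty-\Lambda_\infty(f_m)/m)/k$. Since \eqref{eq_Gamma} tends to $1$ on the first edge,
\begin{equation}\label{eq_Phi}
\hat\Phi(x,y)=\bigl(xe^{-\nu\lambda}(1+o(1)),\,ye^{k\lambda}\bigr)\qquad(x/y\to0).
\end{equation}
Here $\lambda$ is continuous and has bounded real part.

Suppose there is a multiple line. By \eqref{eq_Phi}, $\Phi$ preserves the homotopy class of a $\C^*$-orbit. It therefore induces an isomorphism $\pi_1\Sigma\to\pi_1\Sigma^*$ that preserves positive loops about the punctures. By the Dehn--Nielsen--Baer theorem \cite[Theorem 8.8]{FM}, such an isomorphism is induced, up to conjugacy, by an orientation-preserving diffeomorphism of $\mathbb P^1$ matching the punctures. (With at most two punctures this is trivial.) If there is no multiple line, take any orientation-preserving diffeomorphism matching the punctures.

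Make the diffeomorphism holomorphic near the punctures. It has degree one, so it lifts to an equivariant diffeomorphism $\Theta_0$ of $\C^2\setminus\{0\}$, holomorphic near the lines. The quotient $(g_m\circ\Theta_0)/f_m$ is a smooth nowhere vanishing function on $\mathbb P^1$. Dividing $\Theta_0$ by an $m$-th root of it, we get $g_m\circ\Theta_0=f_m$. This finishes the proof if there is no multiple line.

Otherwise, since $\Sigma^*$ is aspherical, $\hat\Phi$ and $\Theta_0$ induce homotopic maps $M\to\Sigma^*$. Lift a homotopy through the covering $M^*\to\Sigma^*\times\C^*$, $p\mapsto([p],g_m(p))$, keeping the second coordinate fixed. After multiplying $\Theta_0$ by an $m$-th root of unity, $\hat\Phi$ and $\Theta_0$ are homotopic as maps between corresponding nonzero level curves of $f_m$ and $g_m$.

Near $L$, both $f_m$ and $g_m$ have leading term $\kappa x^ky^\nu$. The leading part of $\Theta_0$ is $(B'x,A'y)$ for some constants $A',B'$. Put $n=\gcd(k,\nu)$. The ends of $\{f_m=\kappa\}$ in the direction $L$ are labelled by the limit of $x^{k/n}y^{\nu/n}$, an $n$-th root of unity. By \eqref{eq_Phi}, $\hat\Phi$ sends a positive loop about an end to a positive loop about the end with the same label. The map $\Theta_0$ multiplies the label by $(B')^{k/n}(A')^{\nu/n}$. Positive loops about distinct ends are not freely homotopic, so this number is $1$. Thus $(B',A')=(e^{-\nu\lambda_0},e^{k\lambda_0})$ for some $\lambda_0\in\C$.

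Choose an isotopy of $\mathbb P^1$ starting at the identity, supported near $L$, and equal to $x/y\mapsto e^{um\lambda_0}x/y$ close to $L$. Lift it continuously to equivariant diffeomorphisms preserving $f_m$. At $u=1$ the lift has leading part $(e^{\nu\lambda_0}x,e^{-k\lambda_0}y)$ at $L$, and it is the identity near the other lines. Composing $\Theta_0$ with these maps, one for each multiple line, gives condition (a).
\end{proof}

\section{Examples}\label{s4}

\begin{example}[The twist is necessary]
Let $f=x^4+4xy^6+4y^8$. Its polar arcs are $x=zy^2$ with $z^3=-1$. They have canyon degree $3$ and polar values $(3z+4)y^8$, so $f$ is flexible. At $q=2$, the critical values of each transverse polynomial form a translate of the equilateral triangle
\[
1,\qquad\tfrac12(11\pm3\sqrt3\,i).
\]
The last two vertices have modulus $\sqrt{37}$. For $\tau=2\pi/\log37$, formula \eqref{eq_twist} gives for $f_\tau$ the triangle with vertices $1$ and $-\frac12(11\pm3\sqrt3\,i)$. Its sides are $7,7,3\sqrt3$. So $f$ and $f_\tau$ are bi-Lipschitz right-left equivalent, but their transverse polynomials at $q=2$ are not related by rescaling or conjugation.
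\end{example}

\begin{example}[The Henry--Parusi\'nski family]
For $\lambda\in\C\setminus\{0,1\}$ let
\[
f^\lambda=x^3-3xy^4+2\,\frac{1+\lambda}{1-\lambda}\,y^6 .
\]
The two polar values are monomials with ratio $\lambda$. The pair $\lambda^{\pm1}$ is a bi-Lipschitz right invariant \cite{HP}, and it is unchanged when $f^\lambda$ is multiplied by a constant. The substitution $y\mapsto iy$ exchanges $\lambda$ and $1/\lambda$. The germ $(f^\lambda)_\tau$ is a monic cubic in $X$ without quadratic term, whose critical values are multiples of $Y^6$ with ratio $S_\tau(\lambda)$. So it equals $f^{S_\tau(\lambda)}$ after rescaling $Y$.

Theorem~\ref{thm_class} now gives the right-left classes. If $|\lambda|\ne1$, then $f^{\lambda'}$ is equivalent to $f^\lambda$ exactly when $|\lambda'|=|\lambda|^{\pm1}$. If $|\lambda|=1$, this happens exactly when $\lambda'=\lambda^{\pm1}$. The quantity $\bigl|\log|\lambda|\bigr|$ also appears in \cite{F}, as an invariant of the maps $(f^\lambda,y^N)$, $N\ge7$. In particular, the theorem of \cite{CF}, that bi-Lipschitz equivalence of non-homogeneous quasihomogeneous germs implies analytic equivalence, does not extend from right to right-left equivalence.
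\end{example}

\begin{example}[A rigid pair]
The germs
\[
f=-6x^4+6xy^9+y^{11},\qquad g=2x^4+6x^2y^6-2xy^9+y^{11}+3y^{12}
\]
of \cite[\S4]{N26} have the same polar values $y^{11}+c_jy^{12}$, with three distinct $c_j$, and all their contact orders equal $3$. The left side of \eqref{eq_flex} has order $2$, so both are rigid. It is shown in \cite{N26} that their transverse polynomials at $q=3$ are not related by rescalings. Since $\bar g=g$, Theorem~\ref{thm_main} shows that $g\circ\varphi=\psi\circ f$ has no solution with $\varphi$ quasiconformal and $\psi$ a homeomorphism.
\end{example}

\end{document}
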